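\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title[Exact decoupling of negative energy states]{Exact Decoupling of Negative Energy States in Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum energy of ordinary fields can be cancelled by a second set of fields whose particles have positive norm and negative energy. Chen showed this for free fields, postulating that the two sets are independent. We prove that, for scattering, the independence is forced. In four-dimensional LSZ field theory with the spectrum condition removed, causality and an invariant vacuum imply that the scattering operator factorizes, $S=S_F\otimes S_W$, for all masses, energies and particle numbers. No perturbation theory is used. Positive and negative energies are therefore separately conserved, and the zero vacuum energy of a symmetric theory cannot coexist with any scattering between the two sorts of matter.
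\end{abstract}

\maketitle

\section{Introduction}

Three questions arise when negative energies are used to cancel the energy of the vacuum.

1. Which properties of the free theory survive when the fields interact?

2. Must the independence of the two sorts of matter be postulated, or can it be derived?

3. Can a special interaction, possibly a strong one, make the two sorts of particles scatter while the vacuum remains exactly stable?

We answer these questions for relativistic theories with a particle interpretation.

Chen \cite{Chen} takes $\mathcal L=\mathcal L_F+\mathcal L_W$, where the F-particles have positive energy and the W-particles negative energy. For free Dirac and Maxwell fields he finds that the vacuum energy is zero. The absence of a coupling between the two parts, and with it the separate conservation of their energies, is a conjecture of that paper. Linde \cite{Linde} had proposed such a cancellation earlier. Kaplan and Sundrum \cite{KS} later based it on a symmetry, energy parity, which also covers self-interactions. They too leave out direct couplings by assumption.

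The usual objection to a coupling is that the vacuum would decay, at a rate which diverges in perturbation theory \cite{CHT,CJM}. The most recent assessment \cite{Strumia} rejects negative energies on the basis of such perturbative rates, and nonlocal couplings can make the rate finite \cite{GV}. These arguments do not settle question 3. The decay amplitude might vanish while other amplitudes do not, or the exact vacuum might differ from the perturbative one. The standard proofs of crossing symmetry are not available, since they use positivity of the energy. Moreover, exactly stable systems with interacting negative energies are now known in classical mechanics \cite{DMV} and in quantum mechanics \cite{DFHMV,EP}.

We prove that relativistic scattering admits no such exception.

\begin{description}
\item[Theorem] Assume Postulates 1--5 of section 2. The incoming and the outgoing states made of F-particles alone span the same space $\Hs_F$. Those made of W-particles alone likewise span one space $\Hs_W$. The incoming and outgoing identifications of the Hilbert space with $\Hs_F\otimes\Hs_W$ coincide, and
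\begin{equation}\label{main}
S=S_F\otimes S_W .
\end{equation}
\end{description}

No Lagrangian, small coupling, mass gap or symmetry between F and W is assumed. To our knowledge this is the first nonperturbative decoupling theorem for negative energies in four dimensions. The proof has four steps.

1. A covariant field cannot create a spacelike momentum from the vacuum, because the little group of such a momentum is not compact.

2. By causality, the same holds for every multiple commutator of fields.

3. Hence spacelike momentum transfers can never lower the energy of an F-state below zero. They can lower the energy of a W-particle without limit. So an incoming F-state contains no outgoing W-particle.

4. An induction on the number of particles gives \eqref{main}.

Several tools are classical. The retarded products of step 2 are due to Steinmann, Ruelle and Araki; see \cite{Ruelle,Araki,Epstein}. Step 2 is related in spirit to the link between analyticity and Lorentz covariance in \cite{BEG}. Detecting particles with operators that annihilate the vacuum is an idea of Araki and Haag \cite{AH}.

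Section 2 states the postulates and section 3 proves the theorem. Section 4 treats the energy of the vacuum, and section 5 concludes.

\section{Postulates for interacting fields}

The metric has signature $(+,-,-,-)$. Translations are $U(x)=e^{iPx}$, and $E(\cdot)$ is the spectral measure of $P$. Let $\overline V_\pm$ be the closed light cones, $V_\pm$ their interiors, and
\begin{equation}
\Sigma=\{p:p^2<0\},\qquad G_\pm=\mathbb R^4\setminus\overline V_\mp .
\end{equation}
Then $G_+\cap G_-=\Sigma$, $G_+\cup G_-=\mathbb R^4\setminus\{0\}$ and $G_++\overline V_+\subset G_+$. Brackets and tensor products are graded, and the signs from permuting fermions are understood throughout.

Let $\tilde A(p)$ be the Fourier component of a field $A$ which adds momentum $p$. A \emph{polynomial} is a finite sum of operators
\begin{equation}\label{poly}
Q=\int f(p_1,\dots,p_n)\,\tilde A_1(p_1)\cdots\tilde A_n(p_n)\,d^{4n}p,\qquad f\in C_c^\infty .
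\end{equation}
For $n=1$ we write $A[f]$. The \emph{transfer} of $Q$ is the compact set of sums $p_1+\dots+p_n$ over the supports of the test functions. Put $Q(x)=U(x)QU(x)^{-1}$. For $h(p)=\int\hat h(x)e^{ipx}d^4x$ put
\begin{equation}
Q[h]=\int\hat h(x)\,Q(x)\,d^4x,\qquad\text{so that}\quad Q[h]\Omega=h(P)Q\Omega ,
\end{equation}
where $\Omega$ is the vacuum. Let $\g$ be the span of the operators \eqref{poly} in which the product is replaced by a nested commutator, single fields included. It is closed under brackets and under $X\mapsto X[h]$.

\begin{description}
\item[Postulate 1 (fields and vacuum)] The Hilbert space $\Hs$ has positive norm. It carries a continuous unitary representation $U$ of the covering of the Poincar\'e group, with an invariant unit vector $\Omega$. The set of fields is closed under adjoints. Each field transforms under a finite-dimensional representation of $SL(2,\mathbb C)$. The fields are tempered operator-valued distributions on a dense domain $\Dm\ni\Omega$, which is invariant under $U$ and under polynomials. The vectors $Q\Omega$ are dense.

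\item[Postulate 2 (causality)] For each finite family $A_j(x_j)$, $j\in I$, there is a symmetric covariant time-ordered product $T(I)$, with $T(\{j\})=A_j(x_j)$. It satisfies
\begin{equation}\label{causal}
T(I)=T(J)\,T(I\setminus J)
\end{equation}
wherever, in some frame, all points of $J$ are later than all points of $I\setminus J$. The smeared $T(I)$ preserve $\Dm$, and their products applied to $\Omega$ are tempered vector-valued distributions.

\item[Postulate 3 (particles)] There are finitely many species, each with mass $\ge0$ and finite spin or helicity. The mass shell $\Gamma$ of a species lies in $\overline V_+\setminus\{0\}$ (an F-particle) or in $\overline V_-\setminus\{0\}$ (a W-particle). For both $\ex=\inn$ and $\ex=\out$, $\Hs$ is the Fock space of these particles with vacuum $\Omega$. Call a smooth, compactly supported one-particle wave function $\eta$ a \emph{wave packet}. The Fock operators $c_\ex(\eta)$ and $c^\dagger_\ex(\eta)$ are defined on $\Dm$ and preserve it, and $c^\dagger_\ex(\eta)\Omega=\eta$.

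\item[Postulate 4 (asymptotic condition)] Given a polynomial $Q$, a shell $\Gamma$ and $h\in C_c^\infty(\mathbb R^4\setminus\{0\})$, there are test functions $h_t$ supported in $\operatorname{supp}h$ such that, for $\Phi,\Psi\in\Dm$,
\begin{equation}\label{LSZ}
\lim_{t\to\mp\infty}\langle\Psi,Q[h_t]\Phi\rangle=\langle\Psi,(c^\dagger_\ex(\eta)+c_\ex(\eta'))\Phi\rangle .
\end{equation}
Here $\ex=\inn,\out$ respectively, $\eta=E(\Gamma)Q[h]\Omega$ and $\eta'=E(-\Gamma)Q[h]^*\Omega$.

Each sort of particle has its own interpolating fields, in the following sense. Call $\eta=E(\Gamma)A[f]\Omega$ \emph{basic} if $E(-\Gamma)A[f]^*\Omega=0$ and $f$ is supported in $G_+$ for an F-shell, or in $G_-$ for a W-shell. The basic wave packets span a dense subspace of $E(\Gamma)\Hs$.

\item[Postulate 5 (stress tensor)] One of the fields is a stress tensor $\Theta^{\mu\nu}$. On each shell, with invariant measure $d\sigma$,
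\begin{equation}\label{kernel}
(E(\Gamma)\Theta^{\mu\nu}[f]\xi)(k')=\int f(k'-k)\,\theta^{\mu\nu}(k',k)\,\xi(k)\,d\sigma(k)
\end{equation}
for wave packets $\xi$. The matrices $\theta^{\mu\nu}(k',k)$ are continuous, and $\theta^{\mu\nu}(k,k)$ is $k^\mu k^\nu$ times a nonzero multiple of the identity.
\end{description}

Postulates 1--4 are the customary framework of LSZ theory \cite{LSZ,Hepp} without the spectrum condition. The usual $h_t$ is $h$ times $e^{it(p^0-p^0_\Gamma(\mathbf p))}$ near the shell, possibly averaged over $t$. Postulate 5 says that the stress tensor measures the momentum of a particle, as in \cite{WW}. None of the postulates says that F-fields commute with W-fields, or that the energy of either sort is conserved.

We shall use three elementary facts.

(1) States of several particles have a continuous mass distribution. So $E(\Gamma)$ projects on one-particle states, and $E(\{0\})$ projects on $\Omega$.

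(2) The Lorentz group is transitive on each shell. So if $\Psi$ is a smooth vector for $U$ and $h\in C_c^\infty(\mathbb R^4\setminus\{0\})$, then $h(P)E(\Gamma)\Psi$ is a wave packet. The vectors $Q\Omega$ are smooth, and so are the states of finitely many particles in wave packets.

(3) For basic $\eta$, \eqref{LSZ} gives $c^\dagger_\ex(\eta)$ as a weak limit on $\Dm$ of smeared fields. Their transfers lie in one compact subset of $G_+$ or of $G_-$. Since $\Dm$ is invariant, such limits may be taken one after another inside a product.

\section{Decoupling of the two sorts of particles}

We write $a^\dagger_\ex$ for $c^\dagger_\ex$ on F-shells and $b^\dagger_\ex$ on W-shells. Let $\Hs_F^\ex$ and $\Hs_W^\ex$ be the closed subspaces which they generate from $\Omega$. The postulates are symmetric under exchanging F with W and reversing all momenta, so every statement below has a mirror image.

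\subsection{\textit{Covariant vectors with spacelike momentum}}

\begin{description}
\item[Lemma 1] Let $\Xi_a:C_c^\infty(\Sigma)\to\Hs$ be finitely many weakly continuous linear maps such that
\[
U(x)\Xi_a(h)=\Xi_a(e^{ipx}h),\qquad
U(\Lambda)\Xi_a(h)=\sum_bD_{ab}(\Lambda^{-1})\,\Xi_b(h\circ\Lambda^{-1}),
\]
where $D$ is a finite-dimensional representation of $SL(2,\mathbb C)$. Then $\Xi_a=0$.
\end{description}

\begin{proof}
Let $P_+$ and $-P_-$ be the total momenta of the incoming F- and W-particles. These are commuting four-vectors, $P_\pm$ have spectra in $\overline V_+$, and $P=P_+-P_-$. Put $M=P_++P_-$. Where $P^2<0$ we have $P_+\cdot P_->0$, and so $M\in V_+$.

Translation covariance gives $h'(P)\Xi_a(h)=\Xi_a(h'h)$. We can therefore define a positive measure $\mu$ on $\Sigma\times V_+$, and a positive matrix function $\rho$ of trace one, by
\[
\langle\Xi_b(h),u(P,M)\,\Xi_a(h)\rangle=\int u(p,v)\,\rho_{ab}(p,v)\,d\mu .
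\]
Here $u$ is bounded and vanishes for $p$ outside a compact subset of $\Sigma$, on which $h=1$. For compact $B\subset\Sigma$ the mass $\mu(B\times V_+)$ is finite. Lorentz covariance gives
\begin{equation}
\int u\,d\mu=\int u(\Lambda p,\Lambda v)\,\operatorname{tr}\big(D(\Lambda)\rho D(\Lambda)^\dagger\big)\,d\mu .
\end{equation}
Take $u=1_B(p)\,\chi(\Lambda^{-1}v)$ with $0\le\chi\in C_c(V_+)$, and integrate over $\Lambda$ with Haar measure. The stabilizer of a timelike vector is compact, so $\int\chi(\Lambda^{-1}v)\,d\Lambda$ is bounded in $v$. Hence
\begin{equation}\label{finite}
\int\chi(v)\,I(p,\rho)\,d\mu<\infty,\qquad
I(p,\rho)=\int1_B(\Lambda p)\operatorname{tr}\big(D(\Lambda)\rho D(\Lambda)^\dagger\big)\,d\Lambda .
\end{equation}

We show that $I=\infty$ when $p$ is interior to $B$. Since $p$ is spacelike, it is fixed by a one-parameter group of boosts $\Lambda_t$. Choose a compact neighbourhood $N$ of the identity with $Np\subset B$. For large $\tau$ the sets $N\Lambda_{j\tau}$, $j\in\mathbb Z$, are disjoint, and they have equal Haar measure. Thus
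\[
I\ge \mathrm{const}\sum_{j\in\mathbb Z}\operatorname{tr}\big(D(\Lambda_{j\tau})\rho D(\Lambda_{j\tau})^\dagger\big)
\]
with a positive constant. The generator of $D(\Lambda_t)$ is diagonalizable with real eigenvalues. So for a vector $z\neq0$ the norm $\|D(\Lambda_t)z\|$ stays away from zero as $t\to+\infty$ or as $t\to-\infty$. The sum therefore diverges.

As $B$ and $\chi$ are arbitrary, \eqref{finite} forces $\mu=0$.
\end{proof}

\subsection{\textit{Retarded products and commutators}}

We first recall the generalized retarded products \cite{Ruelle,Araki,Epstein}. We include the proofs of the two properties we need, to show that they do not use the spectrum condition.

For $s\in\mathbb R^n$ with $\sum s_j=0$, put $s_I=\sum_{j\in I}s_j$. The hyperplanes $s_I=0$, with $I$ a nonempty proper subset of $\{1,\dots,n\}$, cut this space into open \emph{cells}. For a cell $C$ define
\begin{equation}\label{ret}
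R_C=\sum(-1)^{k-1}\,T(I_1)\cdots T(I_k).
\end{equation}
The sum runs over the ordered partitions of $\{1,\dots,n\}$ for which $s_{I_1\cup\dots\cup I_j}>0$ on $C$ for all $j<k$. For $n=1$, $R_C$ is the field itself.

(R1) Let $C$ and $C'$ be adjacent cells, with $s_I>0$ on $C$ and $s_I<0$ on $C'$. A generic point of their common wall determines cells $C_1$ for $I$ and $C_2$ for $I^c$. The terms of \eqref{ret} which occur only for $C$ have $I$ as an initial union, and add up to $-R_{C_1}R_{C_2}$. Those which occur only for $C'$ add up to $-R_{C_2}R_{C_1}$. Hence
\begin{equation}\label{Ruelle}
R_C-R_{C'}=[R_{C_2},R_{C_1}].
\end{equation}
Every pair $C_1,C_2$ arises from some wall. So every nested commutator of fields is a linear combination of the $R_C$.

(R2) $R_C$ is supported in
\begin{equation}
K_C=\Big\{x:\ \sum_js_jx_j\in\overline V_-\ \text{ for all }s\in C\Big\}.
\end{equation}
In the relative coordinates this is a closed convex cone containing no line, and $K_{-C}=-K_C$.

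To prove (R2), let $x\notin K_C$. In some frame $\sum s_jx_j^0>0$ for some $s\in C$. This sum equals $\int s_{I(\tau)}d\tau$, where $I(\tau)=\{j:x_j^0>\tau\}$. So there is a set $I$ with $s_I>0$ whose points are all later than those of $I^c$. Near $x$, \eqref{causal} turns \eqref{ret} into a sum of products $T(J_1)\cdots T(J_l)$, with each block inside $I$ or inside $I^c$. Put $\sigma_i=s_{J_1\cup\dots\cup J_i}$, and call $i$ \emph{special} if $J_i\subset I$ and $J_{i+1}\subset I^c$. The partitions which give this product are obtained by merging blocks at any set of special places. Its coefficient is therefore
\[
(-1)^{l-1}\prod_{i\ \mathrm{special}}\big(1_{\sigma_i>0}-1\big)\prod_{\text{other }i<l}1_{\sigma_i>0}.
\]
If this is not zero, each maximal run of blocks inside $I$ starts at $\sigma\ge0$ and ends at $\sigma\le0$. Then $s_I\le0$, a contradiction. This proves (R2).

\begin{description}
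\item[Proposition 2] $E(\Sigma)X\Omega=0$ for every $X\in\g$.
\end{description}

\begin{proof}
By (R1) it is enough to show that $E(\Sigma)R_C\Omega=0$. We use induction on $n$. The case $n=1$ is Lemma 1.

Let $n\ge2$. Write $p_j=p/n+q_j$ with $\sum q_j=0$. For $h\in C_c^\infty(\Sigma)$ put
\begin{equation}
r_C(h;q)=\int h(p)\,\tilde R_C(p/n+q_1,\dots,p/n+q_n)\,\Omega\;d^4p .
\end{equation}
This is a tempered vector-valued distribution in $q$.

At $q=0$ every partial sum $p_I$ equals $|I|p/n$, which is spacelike. So all partial sums are spacelike for $q$ in some ball around $0$ and $p\in\operatorname{supp}h$. There both factors in the commutator \eqref{Ruelle} annihilate $\Omega$, by the induction hypothesis. Any two cells are joined by a chain of adjacent cells. Hence all the $r_C$ agree on this ball.

Fix $\Phi\in\Hs$. By (R2), $\langle\Phi,r_C\rangle$ and $\langle\Phi,r_{-C}\rangle$ are boundary values of functions analytic in opposite tubes. By the edge-of-the-wedge theorem \cite[\S2-5]{SW}, $\langle\Phi,r_C\rangle$ is analytic near $q=0$.

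Consider the derivatives of $r_C(h;q)$ of a fixed order at $q=0$. They are weak limits of $r_C$ smeared with derivatives of approximate delta functions. By the Banach--Steinhaus theorem they are vectors of $\Hs$, and depend weakly continuously on $h$. The point $q=0$ is Lorentz invariant. So these derivatives, taken for all components of the fields, transform under a finite-dimensional representation. By Lemma 1 they vanish.

Thus $\langle\Phi,r_C\rangle$ vanishes near $q=0$. A boundary value from a tube which vanishes on an open set vanishes identically \cite[\S2-5]{SW}. So $r_C=0$ for every $h\in C_c^\infty(\Sigma)$.
\end{proof}

\subsection{\textit{States of positive energy}}

\begin{description}
\item[Lemma 3] If $X_1,\dots,X_n\in\g$ have transfers in $G_+$, then $X_1\cdots X_n\Omega$ has spectrum in $\overline V_+$.
\end{description}

\begin{proof}
By Proposition 2, $X_n\Omega$ has spectrum in $G_+\setminus\Sigma\subset\overline V_+$. This settles $n=1$. It also shows that, for any $\varepsilon>0$, we have $X_n\Omega=X'\Omega$ for some $X'=X_n[h]$ whose transfer is within distance $\varepsilon$ of $\overline V_+$. Then
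\begin{equation}
X_1\cdots X_n\Omega=X'X_1\cdots X_{n-1}\Omega+\sum_{j<n}X_1\cdots[X_j,X']\cdots X_{n-1}\Omega .
\end{equation}
The transfer of $X_j$ is a compact subset of $G_+$, and $G_++\overline V_+\subset G_+$. So for small $\varepsilon$ each $[X_j,X']$ has transfer in $G_+$. By induction the sum has spectrum in $\overline V_+$, and the first term has spectrum within $\varepsilon$ of $\overline V_+$. Let $\varepsilon\to0$.
\end{proof}

\subsection{\textit{Detection of W-particles}}

A \emph{kick} is an operator $\Theta^{\mu\nu}[f]$ with $f\in C_c^\infty(\Sigma)$. By Proposition 2, kicks annihilate $\Omega$. For $\kappa\ge0$, a \emph{$\kappa$-product} is a product of kicks whose total transfer lies in $\{p^0<-\kappa\}$. A translate of a $\kappa$-product is again a $\kappa$-product.

\begin{description}
\item[Lemma 4] Let $\xi\neq0$ be a wave packet on a W-shell $\Gamma$. For every $\kappa$ there is a $\kappa$-product $L$ with $L\xi\neq0$.
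\end{description}

\begin{proof}
By Postulate 5, $\theta^{00}(k',k)$ is invertible for some pair with $(k'-k)^2=t_0<0$. The Lorentz group is transitive on the pairs in $\Gamma\times\Gamma$ with this value of $(k'-k)^2$. So for every such pair the matrices $\theta^{\mu\nu}(k',k)$ have no common null vector.

There is a $\delta>0$ such that every $k\in\Gamma$ has such a partner $k'$ with $k'^0\le k^0-2\delta$. For mass $m>0$, write $t_0=2m^2(1-\cosh\alpha)$ and increase the rapidity of $k$ by $\alpha>0$ along its direction of motion. This lowers the energy by at least $m(\cosh\alpha-1)$. For $m=0$, the equation $t_0=-2k^0k'^0(1-\cos\vartheta)$ can be solved for the angle $\vartheta$ whenever $|k'^0|$ is large enough.

Choose $k$ with $\xi(k)\neq0$, a partner $k'$, and $\mu,\nu$ with $\theta^{\mu\nu}(k',k)\xi(k)\neq0$. Let $f\ge0$ be a sufficiently narrow bump function at $k'-k$. Then $Z=\Theta^{\mu\nu}[f]$ is a $\delta$-product, and $E(\Gamma)Z\xi\neq0$ by \eqref{kernel}. This vector is smooth for $U$, because $f$ and $\xi$ are smooth and the kernel is covariant. So $\xi_1=h(P)E(\Gamma)Z\xi$ is a nonzero wave packet for a suitable $h$.

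We have proved the lemma for $\kappa=\delta$. Suppose it holds for $\kappa=n\delta$, and take an $n\delta$-product $L'$ with $L'\xi_1\ne0$. Then $\langle L'^*\Phi,\xi_1\rangle\neq0$ for some $\Phi\in\Dm$. So the measure $\langle L'^*\Phi,E(dp)Z\xi\rangle$ is not zero, and its Fourier transform $\langle L'^*\Phi,U(x)Z\xi\rangle$ is nonzero for some $x$. Hence the $(n+1)\delta$-product $L'(-x)Z$ does not annihilate $\xi$.
\end{proof}

\begin{description}
\item[Lemma 5] Let $\Psi\in\Dm$ be a smooth vector for $U$. Suppose that, for some $\kappa$, every $\kappa$-product annihilates $\Psi$. Then $\Psi\in\Hs_F^\inn\cap\Hs_F^\out$.
\end{description}

\begin{proof}
Fix $\ex$, a W-shell $\Gamma$, and an $\ex$-state $\Phi$ of $n$ particles in wave packets. Define $\xi\in E(\Gamma)\Hs$ by
\begin{equation}
\langle\eta,\xi\rangle=\langle b^\dagger_\ex(\eta)\Phi,\Psi\rangle .
\end{equation}
The map $(\Phi,\Psi)\mapsto\xi$ is covariant and is bounded by $\sqrt{n+1}$. So $\xi$ is a smooth vector. It is enough to show that $\xi=0$, since the vectors $b^\dagger_\ex(\eta)\Phi$ span a dense subspace of the orthogonal complement of $\Hs_F^\ex$.

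Let $L$ be a $\kappa$-product, $Q'$ a polynomial, and $h\in C_c^\infty(\mathbb R^4\setminus\{0\})$ real. Apply Postulate 4 to $Q=L^*Q'$. For every $t$,
\[
\langle\Psi,Q[h_t]\Phi\rangle=\int\hat h_t(x)\,\langle L(x)\Psi,Q'(x)\Phi\rangle\,d^4x=0 .
\]
In \eqref{LSZ} we have $\eta'=0$, because $Q^*\Omega=Q'^*L\Omega=0$. The limit therefore gives $\langle\eta,\xi\rangle=0$ for $\eta=h(P)E(\Gamma)L^*Q'\Omega$. That is,
\[
\langle Q'\Omega,L\,h(P)\xi\rangle=0 .
\]
The vectors $Q'\Omega$ are dense, so every $\kappa$-product annihilates the wave packet $h(P)\xi$. By Lemma 4, $h(P)\xi=0$. As $h$ is arbitrary, $\xi=0$.
\end{proof}

\begin{description}
\item[Proposition 6] We have $\Hs_F^\inn=\Hs_F^\out=:\Hs_F$ and $\Hs_W^\inn=\Hs_W^\out=:\Hs_W$. Moreover,
\begin{equation}\label{Lie}
\g\,\Omega\subset\Hs_F+\Hs_W .
\end{equation}
\end{description}

\begin{proof}
Let $\Psi=X_1\cdots X_n\Omega$ be as in Lemma 3, and let $\kappa\ge0$ be an upper bound for its total energy transfer. If $L$ is a $\kappa$-product, then $L\Psi$ has spectrum in $\{p^0<0\}$. But kicks belong to $\g$ and have transfers in $G_+$, so by Lemma 3 the spectrum also lies in $\overline V_+$. Hence $L\Psi=0$.

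Now take $\Psi=a^\dagger_\ex(\eta_1)\cdots a^\dagger_\ex(\eta_n)\Omega$ with basic $\eta_j$. By fact (3), it is an iterated weak limit on $\Dm$ of vectors of the above form, with one fixed $\kappa$. Since $L^*$ preserves $\Dm$, again $L\Psi=0$. By Lemma 5, $\Psi\in\Hs_F^\inn\cap\Hs_F^\out$. These vectors span a dense subspace of $\Hs_F^\ex$ for either choice of $\ex$. So $\Hs_F^\inn=\Hs_F^\out$, and the mirror argument treats W.

Finally let $X\in\g$ and $h\in C_c^\infty(\mathbb R^4\setminus\{0\})$. Write $h=h_++h_-$ with $h_\pm$ supported in $G_\pm$. The first paragraph and Lemma 5 give $X[h_+]\Omega\in\Hs_F$. The mirror argument gives $X[h_-]\Omega\in\Hs_W$. Let $h$ increase to $1$ on $\mathbb R^4\setminus\{0\}$. Since $E(\{0\})X\Omega$ is a multiple of $\Omega$, we obtain \eqref{Lie}.
\end{proof}

\subsection{\textit{The scattering operator}}

By Proposition 6, the two Fock structures give unitary maps
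\begin{equation}
\mathcal V_\inn,\ \mathcal V_\out:\ \Hs_F\otimes\Hs_W\to\Hs .
\end{equation}
Each sends $\Psi\otimes\Omega$ to $\Psi$ and $\Omega\otimes\Phi$ to $\Phi$. Under $\mathcal V_\ex$, the operators $a^\dagger_\ex$ act on the first factor and the $b^\dagger_\ex$ on the second.

Call the operators $a^\dagger_\inn(\eta)$ and $b^\dagger_\out(\eta)$, with $\eta$ basic, \emph{letters}. Call a product or nested commutator of letters \emph{mixed} if both kinds occur in it. Let $\alpha$ be a product of letters $a^\dagger_\inn$, and $\beta$ a product of letters $b^\dagger_\out$. Since $\alpha\Omega\in\Hs_F$ and $\beta\Omega\in\Hs_W$,
\begin{equation}\label{two}
\alpha\beta\,\Omega=\mathcal V_\inn(\alpha\Omega\otimes\beta\Omega),\qquad
\beta\alpha\,\Omega=\mathcal V_\out(\alpha\Omega\otimes\beta\Omega).
\end{equation}
If neither product is empty, both vectors are orthogonal to $\Hs_F+\Hs_W$.

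On the other hand, a nested commutator $Y$ of letters is an iterated weak limit of elements of $\g$. By \eqref{Lie}, $Y\Omega$ is orthogonal to every incoming state of wave packets which contains both sorts of particles. Those states lie in $\Dm$ and span a dense subspace of $(\Hs_F+\Hs_W)^\perp$. So
\begin{equation}\label{Y}
Y\Omega\in\Hs_F+\Hs_W .
\end{equation}

\begin{proof}[Proof of the Theorem]
We prove by induction the statement $(\ast_n)$: every mixed nested commutator of at most $n$ letters annihilates $\Omega$. It is vacuous for $n=1$.

First, $(\ast_n)$ implies that a product of at most $n$ letters, applied to $\Omega$, does not depend on their order. Letters of the same kind commute. Exchanging neighbours of different kinds changes the vector by $w_1[a^\dagger_\inn,b^\dagger_\out]w_2\Omega$, where $w_1,w_2$ are products of letters. Commute the bracket to the right through $w_2$. Every resulting term has a mixed nested commutator of at most $n$ letters acting directly on $\Omega$, and so vanishes.

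Now assume $(\ast_{n-1})$, and apply a mixed product of $n$ letters to $\Omega$. We may reorder the $n-1$ letters to the right of the first one. This brings the vector to one of the two forms \eqref{two}, so it is orthogonal to $\Hs_F+\Hs_W$. A mixed nested commutator $Y$ of $n$ letters is a linear combination of such products. Hence $Y\Omega$ is orthogonal to $\Hs_F+\Hs_W$. By \eqref{Y}, $Y\Omega=0$, which is $(\ast_n)$.

It follows that $\alpha\beta\Omega=\beta\alpha\Omega$ for all $\alpha,\beta$. The vectors $\alpha\Omega\otimes\beta\Omega$ span a dense subspace, so \eqref{two} gives
\begin{equation}
\mathcal V_\inn=\mathcal V_\out .
\end{equation}
The operator $S$ maps each outgoing state to the incoming state with the same wave functions. By Proposition 6 it restricts to unitary operators $S_F$ on $\Hs_F$ and $S_W$ on $\Hs_W$. By its definition, $S\,\mathcal V_\out=\mathcal V_\inn(S_F\otimes S_W)$. This is \eqref{main}.
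\end{proof}

\section{The physical meaning of zero vacuum energy}

Let $P_F$ and $P_W$ be the total momenta of the F- and of the W-particles. By the Theorem it makes no difference whether they are measured before or after a collision. Thus
\begin{equation}\label{split}
P=P_F+P_W,\qquad [S,P_F]=[S,P_W]=0,\qquad P_F^0\ge0\ge P_W^0 .
\end{equation}
The signs of the two energies were obtained in \cite{Chen} for free fields, and their separate conservation rested on the conjectured absence of a coupling. Here \eqref{split} holds for every interaction compatible with the postulates. In particular, no collision of F-particles produces a W-particle, and no W-particle deflects an F-particle.

Suppose in addition that the theory has the F--W symmetry. This means that there is a unitary operator $\Pi$ with $\Pi\Omega=\Omega$ and $\Pi\,\Theta^{\mu\nu}(x)\Pi^{-1}=-\Theta^{\mu\nu}(-x)$. The vacuum expectation value of $\Theta^{\mu\nu}$ is constant and equal to its own negative, so
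\begin{equation}\label{zero}
\langle\Omega,\Theta^{\mu\nu}(x)\Omega\rangle=0 .
\end{equation}
This last step is the energy parity argument of \cite{KS}, and we do not claim it as new. It presupposes that an invariant vacuum exists. The Theorem shows what that presupposition entails: all scattering between the two sorts of matter vanishes. Conversely, a single nonzero connected amplitude involving both sorts, however small, is incompatible with the postulates. So the stable mechanical systems of \cite{DMV,DFHMV,EP} have no counterpart in this framework in which the two sorts of particles scatter.

The result has the following limits.

1. It is a theorem about all models which satisfy Postulates 1--5, and it does not construct an interacting one. For a proposed coupling it does not say which postulate fails.

2. It does not cover indefinite norms, nonlocal couplings or broken Lorentz invariance. It does not cover dynamical gravity, since Postulate 5 excludes massless particles of helicity two \cite{WW}.

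3. Massless particles are allowed. Electrically charged states coupled to massless photons are not Fock states, however, and lie outside Postulate 3.

4. The dimension matters. In two dimensions no boost fixes a spacelike vector, and the proof of Lemma 1 does not apply.

\section{Conclusions}

We have studied interacting fields whose particles have positive norm and either sign of the energy. Within LSZ theory in four dimensions, causality and an invariant vacuum force $S=S_F\otimes S_W$. The separate conservation of positive and negative energy, which earlier work imposed by omitting couplings, is thus a consequence of general principles. With the F--W symmetry the vacuum energy is exactly zero, and the matter which cancels it takes no part in the scattering of ordinary particles.

\end{document}
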